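\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ax}{Axiom}
\newtheorem{defn}{Definition}

\newcommand{\gB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ch}{\bm{c}}
\newcommand{\poly}{\operatorname{poly}}

\title{Revealed Preference Analysis Under Limited Attention\\ Without Integer Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An observer has incomplete choice data on a decision maker who considers at least $k$ alternatives in each problem. Freer and Nosratabadi test this model, and recover its revealed preference relation, by mixed integer programming. We show that both tasks take time $\tau!$ times a polynomial, where $\tau$ is the number of alternatives needed to cover certain choice reversals. This number never exceeds the Houtman--Maks index, and it is zero when budget sets have at most $k+1$ alternatives. The bound is tight in the following sense. Even with budget sets of at most $k+2$ alternatives, $\tau!$ can be replaced by $(\tau!)^{\alpha}$ if and only if satisfiability of Boolean circuits with $\nu$ inputs can be decided in time $2^{\alpha\nu}$ times a polynomial. We also determine how many observations it can take to refute the model. The answer is again $\tau!$, up to a factor polynomial in the number $n$ of alternatives. In terms of $n$ alone it is $2^{n-o(n)}$.
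\end{abstract}

\section{Introduction}

Consider an observer who has recorded some choices of a decision maker (DM) and suspects that DM overlooks some of her options. She has two questions. Is inattention a possible explanation of the record? If so, which comparisons between alternatives hold in every such explanation?

\citet{masatlioglu2012revealed} model inattention by an attention filter, and \citet{freer2022} add an \emph{attention floor}: DM considers at least $k$ alternatives whenever that many are available. They call this $k^{th}$-order choice under limited attention (CLA), and find that in experimental data a floor of two reveals far more than the original model does. For incomplete data, their Theorem~2 answers the first question by a mixed integer program, with a binary variable for each alternative in each observed budget set. Their Theorem~3 addresses the second question by a sequence of such programs. These results do not say how much search is needed, or which feature of the data makes it necessary.

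An example shows where the search comes from. Let $k=2$. From $\ch\{x,y,z\}=x$ the observer learns that $x$ is better than $y$ \textbf{or} $x$ is better than $z$. Both branches ask for something to be placed below the same alternative, and any number of such statements can be handled by building the ranking from the bottom up. Now suppose that she sees $\ch\{x,y,z,a\}=x$ and $\ch\{x,y,z,b\}=y$. She learns that $x$ is better than $a$ \textbf{or} $y$ is better than $b$. Here the branches concern different alternatives, and we call the reversal \emph{ambiguous}. Each ambiguous reversal seems to double the number of cases.

Does it? Suppose that $x$ is one of the two choices in every ambiguous reversal. The observer can rank $x$ as high as her other information permits. If $x$ is still not above $a$, then it is not above $a$ in any explanation, and she concludes that $y$ is better than $b$. Such conclusions may force $x$ down, so she repeats the exercise until nothing changes. She never has to guess. We show that the argument works for any set of alternatives that covers the ambiguous reversals, once the ranking of that set is fixed. If the smallest cover has $\tau$ members, both questions can therefore be answered in time $\tau!$ times a polynomial (Theorems~\ref{thm:fixed} and~\ref{thm:main}). This holds for every attention floor and every collection of budget sets.

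We then ask whether one can do better. Any saving in the exponent of $\tau!$ turns out to be equivalent to the same saving over exhaustive search for the satisfiability of Boolean circuits (Theorem~\ref{thm:optimal}). This is so already for budget sets with at most $k+2$ alternatives, whereas budget sets with at most $k+1$ alternatives always give $\tau=0$. Beyond this threshold, the two measures of welfare relevance used by \citet{freer2022} cannot even be approximated in polynomial time unless $\mathrm{P}=\mathrm{NP}$.

Finally, we turn to axioms. On complete data with $k\ge2$, the axioms of \citet{freer2022} show that a failure of the model can always be exhibited with three observations. On incomplete data we find that $\tau!$ observations may be needed, and that polynomially more always suffice (Theorem~\ref{thm:size}). With $n$ alternatives, there are data sets of $2^{n-o(n)}$ observations that reject the model although each proper subset is consistent with it. These bounds are unconditional.

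The closest earlier work is \citet{declippel2021}. They characterize the case $k=1$ on incomplete data and prove that testing it is NP-hard. They also give the bottom-up \emph{enumeration} procedure for restrictions on lower contour sets, which applies to limited attention when the intersections of the relevant budget sets are observed. \citet{barbera2022} give a tractable test for a model that amounts to an attention floor without the filter property, and a similar greedy procedure is known in scheduling \citep{mohring2004}. Each pass of our algorithm is a run of this procedure. What we add is a priority rule that maximizes the lower contour sets of the whole cover at once, and the iteration that uses it to settle ambiguous reversals. Other methods for general data rely on backtracking \citep{inoue2018} or constraint programming \citep{akgun2026}. \citet{freer2024} study how much two-stage models reveal, rather than the cost of finding it out.

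Our paper is also related to work on factorial running times for ordering problems, where lower bounds have been derived from the exponential time hypothesis \citep{lokshtanov2018,casares2023}. We borrow from it the idea of storing a solution in a permutation. Theorem~\ref{thm:optimal}, however, is an equivalence that preserves the exponent, and it assumes no such hypothesis.

Section~\ref{sec:def} sets up the model and defines $\tau$. Section~\ref{sec:results} states the results, and Section~\ref{sec:conc} concludes. The proofs are collected in the Appendix.

\section{Definitions}\label{sec:def}

There is a set $X$ of $n$ alternatives. A \emph{data set} $(\gB,\ch)$ consists of a collection $\gB$ of $N$ non-empty budget sets $B\subseteq X$ and a choice $\ch(B)\in B$ from each. A \emph{preference} $\succ$ is a strict linear order on $X$, and $L_\succ(x)=\{y: x\succ y\}$ is the lower contour set of $x$. An \emph{attention filter} assigns to every $E\subseteq X$ a set $\Gamma(E)\subseteq E$ such that $\Gamma(E\setminus\{x\})=\Gamma(E)$ whenever $x\notin\Gamma(E)$.

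\begin{defn}[\citealp{freer2022}]
Let $k\ge1$. A preference $\succ$ is a \textbf{rationalization} of $(\gB,\ch)$ with $k^{th}$-order CLA if there is an attention filter $\Gamma$ such that
\begin{itemize}
\item[--] $|\Gamma(E)|\ge\min\{k,|E|\}$ for every $E\subseteq X$, and
\item[--] $\ch(B)$ is the $\succ$-best member of $\Gamma(B)$ for every $B\in\gB$.
\end{itemize}
The data set is \textbf{rationalizable} if it has a rationalization. In that case the \textbf{revealed preference relation} $P^*$ is the intersection of all rationalizations.
\end{defn}

Two budget sets $B,B'\in\gB$ form a \emph{reversal} if $\ch(B)\ne\ch(B')$ and both choices lie in $B\cap B'$. This is a violation of the weak axiom of revealed preference. Only some reversals are costly for the observer.

\begin{defn}
A reversal $(B,B')$ is \textbf{ambiguous} if $|B\cap B'|>k$ and $B\cap B'\notin\gB$. The \textbf{reversal graph} consists of the edges $\{\ch(B),\ch(B')\}$ of the ambiguous reversals. A \textbf{cover} is a set $S\subseteq X$ that meets every edge, and $\tau$ is the smallest size of a cover.
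\end{defn}

\noindent
If deleting $h$ observations leaves a data set consistent with rational choice, then the deleted choices form a cover. Thus $\tau$ is at most the index of \citet{houtman1985}, counted as a number of deletions. It can be much smaller, since one alternative may cover any number of reversals.

Throughout, $\poly$ denotes a polynomial in the size of the input.

\section{Theoretical Results}\label{sec:results}

We first give the test and use it to recover $P^*$. We then examine whether it can be made faster, and how large a violation of the model can be.

\subsection{Incomplete Data Sets}

A \emph{requirement} is a triple $(x,A,r)$ with $A\subseteq X\setminus\{x\}$. A preference \emph{meets} it if at least $r$ members of $A$ are worse than $x$. The data impose two kinds of \emph{basic requirements}:
\begin{align}
&\big(\ch(B),\;B\setminus\{\ch(B)\},\;\min\{k,|B|\}-1\big) &&\text{for every } B\in\gB, \label{eq:floor}\\
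&\big(\ch(B),\;B\setminus D,\;1\big) &&\text{for every reversal $(B,D)$ with } D\subset B. \label{eq:nested}
\end{align}
The first expresses the attention floor. The second says that if removing alternatives changes the choice, then one of them was considered. For a general reversal $(B,B')$, the observer knows only that
\begin{equation}\label{eq:or}
L_\succ(\ch(B))\cap(B\setminus B')\ne\emptyset
\quad\textbf{or}\quad
L_\succ(\ch(B'))\cap(B'\setminus B)\ne\emptyset .
\end{equation}

\begin{lem}\label{lem:order}
The following are equivalent for a preference $\succ$.
\begin{itemize}
\item[(i)] It is a rationalization with $k^{th}$-order CLA.
\item[(ii)] It meets the requirements \eqref{eq:floor} and satisfies \eqref{eq:or} for every reversal.
\item[(iii)] It meets the basic requirements and satisfies \eqref{eq:or} for every ambiguous reversal.
\end{itemize}
\end{lem}

\noindent
The equivalence of (i) and (ii) is the content of Theorem~2 of \citet{freer2022}, and for $k=1$ it is due to \citet{declippel2021}. We work with (iii).

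Fix a cover $S$ and a ranking $\sigma$ of $S$. Write each ambiguous reversal once, as a pair $(B,B')$ with $\ch(B)\in S$. Given a set $\cR$ of requirements, say that $T\subseteq X$ \emph{supports} $x$ if $|A\cap T|\ge r$ for every $(x,A,r)\in\cR$. In words, $x$ may be ranked immediately above the members of $T$.

Algorithm~\ref{alg} works in passes. Each pass builds a preference from the bottom up, and places a member of $S$ only when nothing else can be placed. Whenever the first branch of \eqref{eq:or} fails for the resulting preference, the second branch is imposed in all later passes.

\begin{algorithm}[htb]
\caption{Extending a ranking of the cover}\label{alg}
\begin{algorithmic}[1]
\Require a cover $S$, a ranking $\sigma$ of $S$, and a set $\cR_0$ of extra requirements (possibly empty)
\State $\cR\gets\cR_0\cup\{\text{basic requirements}\}$
\Repeat
  \State $T\gets\emptyset$
  \While{$T\ne X$}
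    \If{$T$ supports some member of $X\setminus(S\cup T)$}
      \State let $x$ be such a member
    \ElsIf{$S\setminus T\neq\emptyset$ and $T$ supports the $\sigma$-worst member of $S\setminus T$}
      \State let $x$ be that member
    \Else
      \State \Return failure
    \EndIf
    \State $L(x)\gets T$; \quad $T\gets T\cup\{x\}$
  \EndWhile
  \ForAll{ambiguous reversals $(B,B')$ with $L(\ch(B))\cap(B\setminus B')=\emptyset$}
    \State $\cR\gets\cR\cup\{(\ch(B'),B'\setminus B,1)\}$
  \EndFor
\Until{$\cR$ did not grow in this pass}
\State \Return the preference whose lower contour sets are $L(x)$, $x\in X$
\end{algorithmic}
\end{algorithm}

For an illustration, let $k=2$, $\ch\{x,y,z,a\}=x$, $\ch\{x,y,z,b\}=y$ and $\ch\{x,a\}=a$, and take $S=\{x\}$. The first pass may place $z,y,b,x,a$, from worst to best. Since $a$ is not below $x$, the requirement $y\succ b$ is added. The second pass places $z,b,y,x,a$, which is a rationalization.

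\begin{thm}\label{thm:fixed}
Algorithm~\ref{alg} stops after at most $|S|n+1$ passes. It fails if and only if no rationalization extends $\sigma$ and meets $\cR_0$. Otherwise it returns such a rationalization $\succ^*$, and every other such rationalization $\succ$ satisfies
$$
L_\succ(s)\subseteq L_{\succ^*}(s)\quad\text{for all } s\in S .
$$
\end{thm}

\noindent
The last statement explains why no guessing is needed. Once their relative ranking is fixed, a single preference is the most favorable one for all members of the cover.

\subsection{The Revealed Preference Relation}

A data set is rationalizable exactly when Algorithm~\ref{alg} succeeds for some $\sigma$ with $\cR_0=\emptyset$. In that case, for $x\neq y$, we have $xP^*y$ exactly when it fails for every $\sigma$ with $\cR_0=\{(y,\{x\},1)\}$. This gives our main result.\footnote{We do not use the upper bound $\bar P$ of \citet{freer2022}. As printed, the program that defines it has no acyclicity constraint and can miss part of $P^*$. Let $k=2$, $\ch\{x,y,z\}=x$, $\ch\{y,w\}=y$, $\ch\{w,x\}=w$ and $\ch\{z,z_1\}=\ch\{z,z_2\}=z$. Every rationalization has $y\succ w\succ x$, so $xP^*z$. The program selects the set $\{x,y,w\}$ over the larger set $\{x,z,z_1,z_2\}$, so $(x,z)\notin\bar P$. Adding the utility inequalities of their test to that program removes the problem.}

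\begin{thm}\label{thm:main}
For every $k\ge1$ and every data set, one can decide rationalizability with $k^{th}$-order CLA and, if the answer is positive, compute $P^*$, in time $\tau!\cdot\poly$ and in polynomial space. The polynomials do not depend on $k$.
\end{thm}

\noindent
The same method gives out-of-sample predictions, because adding one hypothetical observation raises $\tau$ by at most one.

An experimenter can guarantee $\tau=0$ before seeing any choice. It is enough that whenever two budget sets share more than $k$ alternatives, their intersection is also observed. This covers complete data sets, and all designs whose budget sets have at most $k+1$ alternatives. The algorithm is then a single run of the enumeration procedure, and it can be stated as an axiom. Call $x\in U$ a \emph{possible worst} member of $U$ if $X\setminus U$ supports $x$ under the basic requirements.

\begin{ax}\label{ax:worst}
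Every non-empty $U\subseteq X$ has a possible worst member.
\end{ax}

\begin{cor}\label{cor:zero}
A data set with $\tau=0$ is rationalizable if and only if it satisfies Axiom~\ref{ax:worst}. In that case, for $x\ne y$, we have $xP^*y$ if and only if $y$ is the only possible worst member of some set containing $x$ and $y$.
\end{cor}

\subsection{Can the Algorithm Be Improved?}

Theorem~\ref{thm:main} tries every ranking of the cover. One might hope that the rankings that extend to a rationalization have enough structure to allow a shortcut. Lemma~\ref{lem:circuit} in the Appendix shows that they can be arbitrary. Every set of rankings of $t$ alternatives is the set of extendable rankings for some data set with $\tau\le t+1$, and the data set is small whenever a small Boolean circuit recognizes the set.

The natural benchmark is therefore \emph{circuit satisfiability}: given a Boolean circuit with $\nu$ inputs, decide whether it accepts some input. Exhaustive search takes time $2^\nu\cdot\poly$. For circuits of unrestricted size we know of no algorithm with a smaller constant in the exponent.

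\begin{thm}\label{thm:optimal}
Fix $k\ge1$ and $0<\alpha<1$. The following are equivalent.
\begin{itemize}
\item[(i)] Circuit satisfiability can be decided in time $2^{\alpha\nu}\cdot\poly$.
\item[(ii)] On all data sets, rationalizability can be decided and $P^*$ computed in time $(\tau!)^\alpha\cdot\poly$.
\item[(iii)] On data sets whose budget sets have at most $k+2$ alternatives, rationalizability can be decided in time $(\tau!)^\alpha\cdot\poly$.
\item[(iv)] Given a data set as in (iii), one of its rationalizations, and a pair $(x,y)$, one can decide whether $xP^*y$ in time $(\tau!)^\alpha\cdot\poly$.
\end{itemize}
\end{thm}

The same construction locates the boundary of polynomial time. \citet{freer2022} measure welfare relevance by the density of $P^*$ and by its largest lower contour set. We normalize both measures to lie in $[0,1]$:
$$
|P^*|\Big/\binom n2
\qquad\text{and}\qquad
\max_{x\in X}|\{y:xP^*y\}|\big/(n-1).
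$$

\begin{cor}\label{cor:threshold}
Fix $k\ge1$ and consider data sets whose budget sets have at most $m$ alternatives.
\begin{itemize}
\item[(i)] If $m\le k+1$, rationalizability can be decided and $P^*$ computed in polynomial time. If $m\ge k+2$, deciding rationalizability is NP-complete, and deciding whether $xP^*y$ is coNP-complete even when a rationalization is given.
\item[(ii)] Let $m\ge k+2$ and $0<\varepsilon<1/2$. It is NP-hard to distinguish rationalizable data sets on which both welfare measures are at most $\varepsilon$ from those on which both are at least $1-\varepsilon$.
\item[(iii)] Let $m\ge k+2$, and restrict the reversal graph to a class of graphs closed under isomorphism and subgraphs. Rationalizability can be decided in polynomial time if $\tau$ is bounded on the class, and is NP-hard otherwise.
\end{itemize}
\end{cor}

\noindent
NP-hardness itself is due to \citet{declippel2021} for $k=1$, and passes to larger $k$ by padding the budget sets. Part (iii) shows that $\tau$ is the right feature of the reversal graph to measure. For instance, bounding its degree or requiring it to be a forest does not help.

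\subsection{The Size of a Violation}

Axioms of revealed preference typically forbid certain patterns of observations. To see how large such patterns must be, call a subset of the observations a \emph{refutation} if it is not rationalizable by itself. A data set that rejects rational choice contains a cycle of at most $n$ observations. A complete data set that rejects $k^{th}$-order CLA with $k\ge2$ has a refutation of size at most three.\footnote{This follows from Theorem~1 of \citet{freer2022}. A violation of their WARP(LA$^k$) involves three observations. If their SARP$^k$ fails, then either the binary choices contain a cycle of length three, or the choice from a set of at most $k$ alternatives loses a binary comparison to another member of that set.} The situation for incomplete data is very different.

\begin{thm}\label{thm:size}
Fix $k\ge1$.
\begin{itemize}
\item[(i)] Every data set that is not rationalizable has a refutation with at most $2n(\tau n+1)(\tau+1)!$ observations.
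\item[(ii)] For every $t\ge2$ there is a data set with $\tau=t$ and $n=O(t^2)$ that is not rationalizable and whose refutations all have at least $t!$ observations.
\item[(iii)] As $n\to\infty$, there are data sets on $n$ alternatives that are not rationalizable and whose refutations all have at least $2^{n-o(n)}$ observations.
\end{itemize}
\end{thm}

\noindent
The exponent in (iii) is asymptotically the largest possible, since there are only $2^n-1$ budget sets. Any characterization of the model on incomplete data by forbidden patterns must include patterns of this size. This applies in particular to the original model of \citet{masatlioglu2012revealed}.

\section{Conclusion}\label{sec:conc}

To analyze choice under limited attention, the observer needs to search only over the rankings of a set of alternatives that covers the ambiguous reversals. The rest of the preference, and the attention sets of the observed problems, then follow in polynomial time. The analysis is thus fast for subjects who are close to rational, and for all subjects when large overlaps between budget sets are either avoided or observed.

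The number $\tau!$ governs both the running time and the size of a refutation. For refutations its optimality is unconditional. For running time it is relative to circuit satisfiability, and an unconditional superpolynomial lower bound would prove $\mathrm{P}\neq\mathrm{NP}$. Our results concern the worst case, and we have not measured $\tau$ in experimental data.

\clearpage
\appendix

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:order}}

\begin{proof}
For $B\in\gB$ let $W(B)=\{\ch(B)\}\cup\big(B\cap L_\succ(\ch(B))\big)$. Requirement \eqref{eq:floor} says that $|W(B)|\ge\min\{k,|B|\}$. Condition \eqref{eq:or} fails for a reversal exactly when $W(B)$ and $W(B')$ are both contained in $B\cap B'$.

\medskip\noindent
\textbf{(i) $\Rightarrow$ (ii).} We have $\Gamma(B)\subseteq W(B)$, which gives \eqref{eq:floor}. Suppose that \eqref{eq:or} fails for a reversal. Removing unconsidered alternatives one at a time gives $\Gamma(B)=\Gamma(B\cap B')=\Gamma(B')$. Hence $\ch(B)=\ch(B')$, a contradiction.

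\medskip\noindent
\textbf{(ii) $\Rightarrow$ (i).} Put $\Gamma(E)=W(B)$ if $W(B)\subseteq E\subseteq B$ for some $B\in\gB$, and $\Gamma(E)=E$ otherwise. To see that this is well defined, suppose that both $B$ and $B'$ qualify. Then $W(B),W(B')\subseteq B\cap B'$. If the two choices differed, $(B,B')$ would be a reversal violating \eqref{eq:or}. So they coincide, and both $W(B)$ and $W(B')$ consist of the common choice and the worse members of $B\cap B'$.

If $x\in E\setminus\Gamma(E)$, then $\Gamma(E)=W(B)\subseteq E\setminus\{x\}\subseteq B$ for some $B$, so $\Gamma(E\setminus\{x\})=\Gamma(E)$. Thus $\Gamma$ is an attention filter. It respects the floor because $|W(B)|\ge\min\{k,|B|\}\ge\min\{k,|E|\}$ for $E\subseteq B$. Finally, the best member of $\Gamma(B)=W(B)$ is $\ch(B)$.

\medskip\noindent
\textbf{(ii) $\Rightarrow$ (iii).} Requirement \eqref{eq:nested} is condition \eqref{eq:or} for the reversal $(B,D)$.

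\medskip\noindent
\textbf{(iii) $\Rightarrow$ (ii).} Let $(B,B')$ be a reversal that is not ambiguous, and put $D=B\cap B'$. If $D\in\gB$, then $\ch(D)$ differs from one of the two choices, say from $\ch(B)$. Then $(B,D)$ is a reversal, and \eqref{eq:nested} gives the first branch of \eqref{eq:or}.

Otherwise $|D|\le k$. Assume without loss of generality that $\ch(B')\succ\ch(B)$. If \eqref{eq:or} failed, we would have $W(B)\subseteq D\setminus\{\ch(B')\}$. Then $|W(B)|<|D|\le\min\{k,|B|\}$, contrary to \eqref{eq:floor}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fixed}}

We keep a record of the run, which will also be used for Theorem~\ref{thm:size}. A \emph{pause} is a step at which $T\ne X$ and $T$ supports no member of $X\setminus(S\cup T)$. At each pause, for each $x\notin T$ that $T$ does not support, \emph{record} one requirement $(x,A,r)\in\cR$ with $|A\cap T|<r$. Unless this requirement belongs to $\cR_0$, record also the one or two observations that first put it into $\cR$. Let $L_j$ denote the lower contour sets built in pass $j$.

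\begin{proof}
We begin with two claims.

\medskip\noindent
\textbf{Claim 1.} \emph{Suppose that a preference $\succ$ extends $\sigma$ and meets every requirement recorded in pass $j$. Then pass $j$ does not fail, and $L_\succ(s)\subseteq L_j(s)$ for all $s\in S$.}

\smallskip\noindent
Consider a pause, and let $w$ be the $\succ$-worst member of $X\setminus T$. Then $L_\succ(w)\subseteq T$. If $T$ did not support $w$, then $\succ$ would violate the requirement recorded for $w$. So $T$ supports $w$, and $w\in S$ by the definition of a pause. Since $\succ$ extends $\sigma$, the alternative $w$ is the $\sigma$-worst member of $S\setminus T$. The algorithm therefore places $w$, with $L_j(w)=T\supseteq L_\succ(w)$. The claim follows because failure can occur only at a pause, and members of $S$ are placed only at pauses.

\medskip\noindent
\textbf{Claim 2.} \emph{Suppose that $\succ$ extends $\sigma$, meets $\cR_0$, and is a rationalization of the recorded observations. Then no pass fails, and $L_\succ(s)\subseteq L_j(s)$ for every pass $j$ and all $s\in S$.}

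\smallskip\noindent
We use induction on $j$. By Claim~1 it suffices to show that $\succ$ meets each requirement recorded in pass $j$. For a requirement in $\cR_0$ this is assumed. For a basic requirement it follows from Lemma~\ref{lem:order}, applied to the recorded observations.

Any other requirement has the form $(\ch(B'),B'\setminus B,1)$, and was added in a pass $i<j$ because $L_i(\ch(B))\cap(B\setminus B')=\emptyset$. Since $\ch(B)\in S$, the induction hypothesis shows that the first branch of \eqref{eq:or} fails for $\succ$. Both $B$ and $B'$ are recorded, so $\succ$ satisfies \eqref{eq:or} by Lemma~\ref{lem:order}(ii). Hence the second branch holds, which is the requirement in question.

\medskip\noindent
\textbf{Termination.} If $S=\emptyset$, there are no ambiguous reversals and there is one pass. Let $S\neq\emptyset$. A completed pass $j$ builds a preference that extends $\sigma$ and meets all requirements in force during that pass. Since $\cR$ only grows, Claim~1 gives $L_j(s)\subseteq L_{j-1}(s)$ for $j\ge2$ and $s\in S$.

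If $\cR$ grows in a pass $j\ge2$, then the first branch of some ambiguous reversal fails in pass $j$ and held in pass $j-1$. So one of these inclusions is strict. This can happen at most $|S|(n-1)$ times. Counting the first and the last pass, there are at most $|S|(n-1)+2\le|S|n+1$ passes.

\medskip\noindent
\textbf{Correctness.} A returned preference extends $\sigma$ and meets every requirement in $\cR$, including $\cR_0$ and the basic ones. For each ambiguous reversal, either the first branch of \eqref{eq:or} holds or the second is already in $\cR$. By Lemma~\ref{lem:order}, the preference is a rationalization.

Conversely, a rationalization of the data set is also a rationalization of the recorded observations. If it extends $\sigma$ and meets $\cR_0$, then Claim~2 shows that the algorithm does not fail, and gives the stated inclusions.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:zero}}

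\begin{proof}[Proof of Theorem \ref{thm:main}]
The reversal graph can be built in polynomial time. To find a smallest cover, pick an uncovered edge, try each of its two endpoints, and recurse, with depth limits $0,1,2,\ldots$ in turn. This takes time $2^\tau\cdot\poly$, and $2^\tau\le2\cdot\tau!$.

For each ranking of this cover, run Algorithm~\ref{alg} with $\cR_0=\emptyset$, and with $\cR_0=\{(y,\{x\},1)\}$ for each ordered pair $x\ne y$. Each run has at most $n^2+1$ passes and $O(N^2)$ requirements, so it takes polynomial time. By Theorem~\ref{thm:fixed}, the outcomes determine rationalizability and $P^*$. The rankings can be generated one at a time in polynomial space.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zero}]
The worst member of $U$ under any rationalization is a possible worst member. This proves that the axiom is necessary. It also proves that $xP^*y$ whenever $y$ is the only possible worst member of a set containing $x$. If the axiom holds, Algorithm~\ref{alg} with $S=\emptyset$ and $\cR_0=\emptyset$ cannot fail, so the data set is rationalizable.

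Now let $xP^*y$. With $S=\emptyset$ and $\cR_0=\{(y,\{x\},1)\}$, the algorithm fails at some $T$. The set $U=X\setminus T$ has a possible worst member, and any such member must be blocked by the extra requirement. So this member is $y$, and $x\in U$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:optimal} and Corollary \ref{cor:threshold}}

We carry out all constructions for $k=1$. In that case the requirements \eqref{eq:floor} are vacuous, and a preference is a rationalization exactly when it satisfies \eqref{eq:or} for every reversal. The next lemma transfers the constructions to any $k$.

\begin{lem}\label{lem:pad}
Given a data set on $X$, add the same $k-1$ new alternatives to every budget set and keep the choices. The first-order rationalizations of the original data are exactly the restrictions to $X$ of the $k^{th}$-order rationalizations of the new data. The two reversal graphs are the same.
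\end{lem}

\begin{proof}
The reversals and their conditions \eqref{eq:or} do not change. The requirements \eqref{eq:floor} hold whenever the new alternatives are ranked at the bottom. Lemma~\ref{lem:order} now gives the first statement. Every intersection of budget sets grows by $k-1$ alternatives, and it is observed after the change exactly when it was observed before. This gives the second statement.
\end{proof}

We say that a data set \emph{realizes} a list of conditions on rankings of a set $V$ if the restrictions to $V$ of its first-order rationalizations are exactly the rankings that satisfy the conditions.

\begin{lem}\label{lem:small}
Consider a list of comparisons $u\succ v$ between distinct members of $V$, with no unordered pair used twice, together with clauses
$$
x\succ a\quad\textbf{or}\quad y\succ b,
\qquad\text{where } x\notin\{a,y,b\}\text{ and } y\ne b .
$$
One can construct in polynomial time a data set that realizes the list, has budget sets of size at most three, and uses $O(1)$ new alternatives per condition. Its reversal graph has one edge per clause, joining $x$ to a new alternative specific to that clause. Two members of $V$ share a budget set only if they form a listed comparison. A ranking that satisfies the list can be extended to a rationalization in polynomial time.
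\end{lem}

\begin{proof}
To \emph{force} $u\succ v$, take a new alternative $w$ and add the pair of observations
$$
\ch\{u,w\}=w,\qquad \ch\{u,v,w\}=u .
$$
They form a reversal that is not ambiguous, and its condition \eqref{eq:or} is $u\succ v$. Force each listed comparison. For each clause take new alternatives $\hat a,\hat b,\hat y$, force $\hat a\succ a$, $\hat b\succ b$ and $y\succ\hat y$, and add the pair
\begin{equation}\label{eq:pair}
\ch\{x,\hat y,\hat a\}=x,\qquad \ch\{x,\hat y,\hat b\}=\hat y .
\end{equation}
This pair is an ambiguous reversal, with condition $x\succ\hat a$ or $\hat y\succ\hat b$. Budget sets from different pairs share at most one alternative, so there are no other reversals. By transitivity, every rationalization satisfies the list.

Conversely, represent a ranking that satisfies the list by distinct integer utilities $f$. Give $\hat a$, $\hat b$ and $\hat y$ the utilities $f(a)+\frac13$, $f(b)+\frac13$ and $f(y)-\frac13$. Put all the alternatives $w$ at the bottom, and break ties arbitrarily. All forced comparisons hold. Moreover, $x\succ a$ implies $x\succ\hat a$, and $y\succ b$ implies $\hat y\succ\hat b$. So we have a rationalization.
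\end{proof}

A \emph{circuit on rankings of $S$} is a Boolean circuit whose inputs are the truth values of $s\succ s'$ for distinct $s,s'\in S$.

\begin{lem}\label{lem:circuit}
Given a circuit $\Phi$ on rankings of $S$, with $|S|\ge2$, one can construct in polynomial time a data set that realizes the condition ``$\Phi$ accepts''. Its budget sets have at most three alternatives, none contains two members of $S$, and $\tau\le|S|+1$. An accepted ranking can be extended to a rationalization in polynomial time.
\end{lem}

\begin{proof}
On rankings, the negation of the input $s\succ s'$ is the input $s'\succ s$. Computing both the value of each gate and its negation by De Morgan's laws, we obtain a circuit of binary AND and OR gates whose output $o$ is true exactly when $\Phi$ rejects.

Let $V$ consist of $S$, an alternative $\theta$, and one alternative for each node of this circuit, inputs included. Impose the following conditions:
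$$
\begin{array}{ll}
s'\succ s\ \textbf{ or }\ g\succ\theta & \text{if $g$ is the input $s\succ s'$},\\[2pt]
\theta\succ e\ \textbf{ or }\ g\succ e' & \text{if $g=e\wedge e'$},\\[2pt]
g\succ e\ \text{ and }\ g\succ e' & \text{if $g=e\vee e'$},\\[2pt]
\theta\succ o. &
\end{array}
$$
Suppose that a ranking of $V$ satisfies them, and evaluate the circuit on its restriction to $S$. By induction along the circuit, every true node is ranked above $\theta$. Hence $o$ is false, and $\Phi$ accepts.

Conversely, take an accepted ranking of $S$. Put the true nodes above $\theta$ and the false nodes below it. Within each of these two groups, rank the nodes in order of evaluation, with later nodes higher. Put $S$ on top, in the given order. The conditions for the inputs and the output hold. An OR gate is true whenever one of its arguments is, so it is above both arguments. For a gate $g=e\wedge e'$, either $e$ is false and $\theta\succ e$, or $g$ and $e'$ have the same value and $g\succ e'$.

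Now discard repeated conditions and apply Lemma~\ref{lem:small}. The set $S\cup\{\theta\}$ is a cover.
\end{proof}

We use two standard facts \citep[see][Chapter~6]{arora2009}. Circuit satisfiability is NP-complete. A polynomial-time algorithm, restricted to inputs of a given length, can be converted into an equivalent circuit in time polynomial in that length.

We also need a numbering of rankings. For a ranking $\sigma$ of $\{s_1,\ldots,s_t\}$, let $d_i\in\{0,\ldots,i-1\}$ count the indices $j<i$ for which $s_j$ is ranked below $s_i$. The map $\sigma\mapsto\sum_i d_i\,(i-1)!$ is a bijection onto $\{0,\ldots,t!-1\}$, and both it and its inverse are computable in polynomial time.

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
\textbf{(i) $\Rightarrow$ (ii).} Find a smallest cover in time $2^\tau\cdot\poly$. This is within the required bound, because $2^\tau=O((\tau!)^\alpha)$. Build a circuit with $\nu=\lceil\log_2\tau!\rceil$ inputs that accepts when its input is the number of a ranking on which Algorithm~\ref{alg} succeeds. It has polynomial size, and $2^{\alpha\nu}\le2(\tau!)^\alpha$. One satisfiability test for each choice of $\cR_0$ in the proof of Theorem~\ref{thm:main} gives (ii).

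\medskip\noindent
\textbf{(ii) $\Rightarrow$ (iii), (iv).} These are special cases.

\medskip\noindent
\textbf{(iii) $\Rightarrow$ (i).} Let $\Psi$ be a circuit with $\nu\ge1$ inputs, and let $t$ be the least integer with $t!\ge2^\nu$. Then $2\le t\le\nu+1$ and $t!<t\,2^\nu$. Let $\Phi$ compute the number of a ranking of $t$ alternatives and apply $\Psi$ to its last $\nu$ binary digits. Then $\Phi$ accepts some ranking if and only if $\Psi$ is satisfiable.

Lemmas~\ref{lem:circuit} and~\ref{lem:pad} give, in polynomial time, a data set with budget sets of size at most $k+2$ that is rationalizable if and only if $\Psi$ is satisfiable. It has $\tau!\le(t+1)!\le(\nu+2)^2\,2^\nu$. Hence (iii) implies (i).

\medskip\noindent
\textbf{(iv) $\Rightarrow$ (i).} Add two alternatives $s,s'$ to the $t$ above. Let $\Phi'$ accept a ranking if $s\succ s'$, or if $\Phi$ accepts its restriction to the other $t$ alternatives. Apply Lemmas~\ref{lem:circuit} and~\ref{lem:pad} to $\Phi'$. Any ranking with $s\succ s'$ yields a rationalization in polynomial time, and $sP^*s'$ holds if and only if $\Psi$ is unsatisfiable. Here $\tau!\le(t+3)!\le(\nu+4)^4\,2^\nu$. Hence (iv) implies (i).
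\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
\textbf{(i)} Distinct sets with at most $k+1$ members share at most $k$ members. So $\tau=0$ when $m\le k+1$, and Theorem~\ref{thm:main} applies. By Lemma~\ref{lem:order}, a proposed rationalization can be checked in polynomial time, which places the two problems in NP and coNP. The two reductions in the previous proof give hardness for $m\ge k+2$.

\medskip\noindent
\textbf{(ii)} Take the first-order data set built from $\Phi'$. Add alternatives $z_1,\ldots,z_M$ and, for each $i<M$, the observations
$$
\ch\{s',z_i,s\}=s',\qquad \ch\{s',z_i,z_{i+1}\}=z_i .
$$
No old budget set contains both $s$ and $s'$, so no old budget set forms a reversal with a new one. Among the new budget sets, the only reversals are the displayed pairs. Their conditions are $s'\succ s$ or $z_i\succ z_{i+1}$. The data set is rationalizable, since we may rank $z_1\succ\cdots\succ z_M$. Apply Lemma~\ref{lem:pad}, and let $n_0=n-M$, which does not depend on $M$.

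If $\Psi$ is unsatisfiable, then $z_iP^*z_j$ for all $i<j$. The two measures are then at least $\binom M2/\binom n2$ and $(M-1)/(n-1)$.

If $\Psi$ is satisfiable, there is a rationalization with $s'\succ s$, and moving any $z_i$ to the top of it gives another rationalization. So nothing is revealed preferred to any $z_i$. The two measures are then at most $2n_0/(n-1)$ and $n_0/(n-1)$.

It remains to take $M$ to be a sufficiently large multiple of $n_0$, depending only on $\varepsilon$.

\medskip\noindent
\textbf{(iii)} The bounded case follows from Theorem~\ref{thm:main}. The endpoints of a maximal matching form a cover, so a class with unbounded $\tau$ that is closed under subgraphs contains every matching.

In Lemma~\ref{lem:small}, replace $x$ in \eqref{eq:pair} by a new alternative $\hat x$ for each clause, and force $x\succ\hat x$. The proof goes through with the utility $f(x)-\frac13$ for $\hat x$. The reversal graph is now a matching, and the reduction from circuit satisfiability is otherwise unchanged.
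\end{proof}

\subsection{Proof of Theorem \ref{thm:size}}

We need two more constructions. The first realizes many clauses with few new alternatives, at the price of large budget sets.

\begin{lem}\label{lem:tags}
Consider $M\ge1$ clauses on rankings of $V$, each of the form
$$
L_\succ(x)\cap A\ne\emptyset\quad\textbf{or}\quad L_\succ(y)\cap A'\ne\emptyset,
$$
where $\{x\},\{y\},A,A'$ are pairwise disjoint and $A'\ne\emptyset$. They are realized by a data set with $\lceil\log_2M\rceil$ new alternatives.
\end{lem}

\begin{proof}
Give each clause its own subset $K$ of the new alternatives, and add the observations
$$
\ch(\{x,y\}\cup A\cup K)=x,\qquad \ch(\{x,y\}\cup A'\cup K)=y .
$$
All these budget sets are distinct. Each displayed pair is a reversal whose condition \eqref{eq:or} is the clause, so every rationalization satisfies the clauses.

Conversely, take a ranking that satisfies the clauses and put the new alternatives at the bottom. If two budget sets come from different clauses, some new alternative lies in exactly one of them and is worse than the choice there. So \eqref{eq:or} holds for any reversal between them.
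\end{proof}

\begin{lem}\label{lem:close}
Let $k=1$. Consider a data set on $X$, an alternative $\theta$, a set $Y\subseteq X\setminus\{\theta\}$, and a family $\cH$ of non-empty subsets of $Y$ of equal size. Suppose that
\begin{itemize}
\item[(a)] every rationalization ranks all members of some $H\in\cH$ above $\theta$, and
\item[(b)] every $H\in\cH$ equals $\{y\in Y:y\succ\theta\}$ for some rationalization $\succ$.
\end{itemize}
Take a new alternative $w$, put $B^*=Y\cup\{\theta,w\}$, and add the observations $\ch(B^*)=\theta$ and $\ch(B^*\setminus H)=w$ for $H\in\cH$. The resulting data set is not rationalizable, and each of its refutations has at least $|\cH|$ observations.
\end{lem}

\begin{proof}
The reversal $(B^*,B^*\setminus H)$ requires some member of $H$ to be worse than $\theta$. By (a), this cannot hold for all $H$.

Now delete one observation $B^*\setminus H$. Take the rationalization that (b) gives for $H$, and put $w$ at the bottom. Every other $H'\in\cH$ has a member outside $H$, and that member is worse than $\theta$. A reversal between $B^*$ and an old budget set satisfies \eqref{eq:or}, because $\theta\succ w$ and $w$ lies in no old budget set. The sets $B^*\setminus H'$ form no reversals with old budget sets or with each other. So the remaining observations are rationalizable.

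Subsets of rationalizable data are rationalizable. Hence every refutation contains $B^*\setminus H$ for every $H\in\cH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
\textbf{(i)} Let $S$ be a smallest cover, and run Algorithm~\ref{alg} with $\cR_0=\emptyset$ on each ranking of $S$. Every run fails. A run has at most $\tau n+1$ passes. A pass has at most $\tau+1$ pauses, since each pause either places a member of $S$ or ends the run. A pause records at most $2n$ observations. So the $\tau!$ runs record at most $2n(\tau n+1)(\tau+1)!$ observations in total.

A rationalization of all these observations would extend some ranking $\sigma$ of $S$. By Claim~2 in the proof of Theorem~\ref{thm:fixed}, the run on $\sigma$ would then not fail. Hence the recorded observations form a refutation.

\medskip
For (ii) and (iii) we may take $k=1$, because Lemma~\ref{lem:pad} applies to every subset of the observations.

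\medskip\noindent
\textbf{(ii)} Take alternatives $s_1,\ldots,s_t$, an alternative $\theta$, and $Y=\{y_{ij}:1\le i,j\le t,\ i\ne j\}$. Use Lemma~\ref{lem:small} to realize the clauses
$$
s_j\succ s_i\quad\textbf{or}\quad y_{ij}\succ\theta\qquad(i\ne j).
$$
For each ranking $\sigma$ of $s_1,\ldots,s_t$, let $H_\sigma$ consist of the $y_{ij}$ for which $\sigma$ puts $s_i$ above $s_j$. These are $t!$ distinct sets of size $\binom t2$, and they satisfy (a) and (b). Apply Lemma~\ref{lem:close}.

No old budget set contains two members of $B^*$, so all the new reversals are between nested sets and none is ambiguous. The reversal graph consists of $t$ disjoint stars with centers $s_1,\ldots,s_t$. Thus $\tau=t$, and there are $O(t^2)$ alternatives.

\medskip\noindent
\textbf{(iii)} We store a permutation of $[t]=\{1,\ldots,t\}$ in a set $Y$ of only about $t\log_2t$ alternatives. To do so we read a nested sequence of sets through their sums, a device borrowed from codes for write-once memories \citep{rivest1982}.

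Let $t\ge2$, and let $d$ be the least even integer with $\binom d{d/2}\ge t$. Since $2^d/(d+1)\le\binom d{d/2}\le2^d$, we have $d=\log_2t+O(\log\log t)$. Let $Y$ be the union of disjoint sets $Y_1,\ldots,Y_t$ of size $d$. In each $Y_j$ choose $t$ distinct subsets $C_j(r)$ of size $d/2$, indexed by the residues $r$ modulo $t$. For $I\subseteq[t]$, write $\Sigma I$ for the sum of its members modulo $t$. For a permutation $\rho$ of $[t]$, put
$$
I_j(\rho)=\{i:\rho(i)\ge j\},\qquad H_\rho=\bigcup_{j=1}^t C_j\big(\Sigma I_j(\rho)\big).
$$
The set $H_\rho$ determines each $\Sigma I_j(\rho)$. It therefore determines $\rho$, because $\rho^{-1}(j)\equiv\Sigma I_j(\rho)-\Sigma I_{j+1}(\rho)$ modulo $t$, where $I_{t+1}(\rho)=\emptyset$. So the $H_\rho$ are $t!$ distinct sets of size $td/2$.

Let $V$ consist of $Y$, an alternative $\theta$, and alternatives $a_i,\ell_i,p_i$ for $i\in[t]$. For every $i\in[t]$ and every $Q\subseteq[t]\setminus\{i\}$, impose
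\begin{equation}\label{eq:first}
a_i\succ a_q\text{ for some }q\in Q\quad\textbf{or}\quad \ell_i\succ p_{|Q|+1}.
\end{equation}
For every $j\in[t]$, every $I\subseteq[t]$ with $|I|=t+1-j$, and every $y\in C_j(\Sigma I)$, impose
\begin{equation}\label{eq:second}
p_j\succ\ell_i\text{ for some }i\in I\quad\textbf{or}\quad y\succ\theta .
\end{equation}
There are at most $(t+d)2^t$ clauses, so Lemma~\ref{lem:tags} realizes them with $O(t)$ new alternatives. We check the hypotheses of Lemma~\ref{lem:close}.

For (a), take a rationalization and let $\rho(i)$ be the position of $a_i$ among $a_1,\ldots,a_t$, counted from the top. If $\rho(i)\ge j$, apply \eqref{eq:first} to a set $Q$ of $j-1$ indices $q$ with $a_q\succ a_i$. This gives $\ell_i\succ p_j$. Hence the first branch of \eqref{eq:second} fails for $I=I_j(\rho)$, for every $j$. So all members of $H_\rho$ are above $\theta$.

For (b), fix $\rho$ and rank the $a_i$ so that $a_i$ has position $\rho(i)$ from the top. Rank the $\ell_i$ and $p_j$ by the utilities $\rho(i)+\frac12$ and $j$. Rank $H_\rho$ above $\theta$ and the rest of $Y$ below it. Stack these three groups in any order.

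If the first branch of \eqref{eq:first} fails, then $\rho(i)\ge|Q|+1$, so the second branch holds. If the first branch of \eqref{eq:second} fails, then $I\subseteq I_j(\rho)$. These two sets have the same size, so they are equal. Thus $y\in H_\rho$, and the second branch holds. The ranking satisfies all the clauses and therefore extends to a rationalization.

Lemma~\ref{lem:close} now gives a data set that is not rationalizable and whose refutations have at least $t!$ observations. After applying Lemma~\ref{lem:pad}, it has
$$
n_t=td+O(t)=(1+o(1))\,t\log_2t
$$
alternatives, while $\log_2t!=(1+o(1))\,t\log_2t$. Given a large $n$, take the largest $t$ with $n_t\le n$ and add $n-n_t$ alternatives that appear in no budget set. Since $n_{t+1}/n_t\to1$, we obtain $t!=2^{n-o(n)}$.
\end{proof}

\end{document}
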